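\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Spectral Independence via Stability: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu, and Vigoda showed that zero-free regions of a multivariate partition function yield spectral independence of the Gibbs distribution. To handle regions of arbitrary shape, their proof uses the Riemann Mapping Theorem, Koebe's One-Quarter Theorem, and the Jordan curve theorem. We give a short proof that needs none of these. It covers any number of spins and non-uniform fields, and it gives the same constants. The key point is that the function controlling the influences has real coefficients. Because of this symmetry, an ordinary square root maps its image into a half-plane, whatever the shape of the zero-free region.

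As a by-product, we show that the dependence on the marginal bound can be made logarithmic but cannot be removed.
\end{abstract}

\section{Introduction}

Sampling from a Gibbs distribution and estimating its partition function are basic algorithmic tasks, and two quite different conditions are widely used to show that they are tractable. One is the absence of complex zeros of the partition function, which drives the interpolation method of Barvinok~\cite{Bar16} and of Patel and Regts~\cite{PR17}. The other is spectral independence, introduced by Anari, Liu, and Oveis Gharan~\cite{ALO20}. For spin systems with bounded degree and marginals bounded below, it implies that the Glauber dynamics mixes in $O(n\log n)$ steps~\cite{CLV21}.

Chen, Liu, and Vigoda~\cite{CLV24} proved that a multivariate form of the first condition implies the second. From this they derived optimal mixing for edge covers, even subgraphs, and other Holant problems on bounded-degree graphs. Their theorem has since become a standard tool; see \cite{FGY26,PRR26} for recent uses. In this paper we reprove it in full, using only the material of a first course in complex analysis.

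\subsection{From Stability to Spectral Independence}

Let $V$ be a finite set, let $Q=\{0,\dots,q-1\}$ with $q\ge2$, and let $w:Q^V\to\R_{\ge0}$ be a weight function that is positive somewhere. Each pair $(v,k)\in V\times Q$ with $k\neq0$ carries a complex variable $z_{v,k}$, and \emph{throughout we set $z_{v,0}=1$}. A \emph{pinning} is an assignment $\tau\in Q^\Lambda$, for some $\Lambda\subseteq V$, that extends to a configuration of positive weight. With $V^\tau=V\setminus\Lambda$, its \emph{conditional partition function} is
\[
Z^\tau(\bz)=\sum_{\sigma\in Q^V:\ \sigma_\Lambda=\tau} w(\sigma)\prod_{v\in V^\tau} z_{v,\sigma_v}.
\]
The empty pinning gives the partition function $Z$. We call $Z^\tau$ \emph{$\Gamma$-stable} if it has no zero with all of its variables in the set $\Gamma\subseteq\C$.

Positive fields $\blam=(\lambda_{v,k})$, with $\lambda_{v,0}=1$, define the Gibbs distribution $\mu(\sigma)\propto w(\sigma)\prod_v\lambda_{v,\sigma_v}$. Let $\mu^\tau$ be $\mu$ conditioned on $\tau$, and let $\PP^\tau$ be the set of pairs $(v,k)$ with $v\in V^\tau$ and $\mu^\tau(\sigma_v=k)>0$. The \emph{marginal bound} $b$ is the smallest of these probabilities over all pinnings.

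\begin{definition}[Spectral Independence \cite{ALO20,CGSV21}]
The \emph{influence matrix} $\Psi^\tau$ is indexed by $\PP^\tau$. Its entries are
\[
\Psi^\tau(u,j;v,k)=\mu^\tau(\sigma_v=k\mid\sigma_u=j)-\mu^\tau(\sigma_v=k)\qquad\text{for }u\ne v,
\]
and $0$ for $u=v$. The distribution $\mu$ is \emph{spectrally independent with constant $\eta$} if, for every pinning $\tau$, the eigenvalues of $\Psi^\tau$ (which are real) are at most $\eta$.
\end{definition}

For a uniform field, the result reads as follows.

\begin{theorem}[{\cite[Theorems 1.7, 1.8, and 1.11]{CLV24}}]\label{thm:uniform}
Let $\Gamma\subseteq\C$ be open and connected, let $\lambda\in\R_+\cap\Gamma$, and put $\delta=\dist(\lambda,\partial\Gamma)/\lambda$. The Gibbs distribution with uniform field $\lambda$ is spectrally independent with constant $\eta$ in each of the following cases.
\begin{enumerate}
\item $Z$ is $\Gamma$-stable, $\Gamma$ is unbounded, $0\in\overline\Gamma$, and $\eta=8/\delta$.
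\item Every $Z^\tau$ is $\Gamma$-stable, there is $\lambda^*>0$ with $\lambda\in(0,\lambda^*)\subseteq\Gamma$ or $\lambda\in(\lambda^*,\infty)\subseteq\Gamma$, and
\[
\eta=\frac8\delta\min\Big\{\frac{1-b}{b},\ \frac{\min\{\lambda,\lambda^*\}}{b\,|\lambda^*-\lambda|}+1\Big\}.
\]
\item Every $Z^\tau$ is $\Gamma$-stable and $\eta=2/(b\delta^2)$.
\end{enumerate}
\end{theorem}

We prove the general version, Theorem~\ref{thm:main}, in which every pair $(v,k)$ has its own field and its own region.

\subsection{Relations with Previous Works}

The idea of writing a row sum of the influence matrix as a derivative, and bounding it by the Schwarz lemma, is due to Alimohammadi, Anari, Shiragur, and Vuong~\cite{AASV21}. They treated two spins and sectors, and remarked that $\R_+$ together with a disk around $1$ also suffices. Chen, Liu, and Vigoda~\cite{CLV24} extended this to arbitrary regions by showing that a complex marginal probability omits a M\"obius image of $\Gamma$. We keep this starting point, along with their choice of signs and their use of Hurwitz' Theorem for pinnings. Our derivation of the bound $2/(b\delta^2)$ is also essentially theirs. Expositions for the hardcore model appear in \cite{Che22} and \cite[Section 9.3]{CSV23}, and Regts~\cite{Reg21} applies Cauchy's estimate to complex marginals to obtain strong spatial mixing.

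The difficulty lies in the bounds with the factor $8/\delta$, and we know of no earlier proof of them for general regions other than the original. That proof takes a component of the complement of the omitted set and shows by the Jordan curve theorem that it is simply connected. It then maps this component to the disk by the Riemann Mapping Theorem, and estimates the map by Koebe's theorem. This is done separately for zero and nonzero spins, and two further lemmas estimate the resulting distances.

Our proof replaces the conformal mapping step with Lemma~\ref{lem:real}, whose proof is one winding number computation, and it treats all spins at once. It rests on two facts that \cite{CLV24} does not exploit: the complex marginal is real on the real axis, and the theorem only needs distances to \emph{real} points of the omitted set. The inequality in Lemma~\ref{lem:real} is not new, being a special case of Koebe's theorem combined with subordination. The square root trick is also classical, as is the fact that real coefficients simplify such extremal problems (Dieudonn\'e, Rogosinski, Sz\'asz; see \cite{Dur83}). Our contribution is to show that this elementary special case suffices for the whole theorem.

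\paragraph{Outline of Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:marginal}, which the proof does not use, answers a question from \cite{CLV24} about the marginal bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regions and Stability}

Let $\PP_1^\tau=\{(v,k)\in\PP^\tau:k\neq0\}$, and write $\PP_1$ when $\tau$ is empty. The polynomial $Z^\tau$ involves only the variables indexed by $\PP_1^\tau$. From now on, each $(v,k)\in\PP_1$ comes with an open connected set $\Gamma_{v,k}\subseteq\C$ containing its field $\lambda_{v,k}>0$. We call $Z^\tau$ \emph{stable} if it has no zero in $\prod_{(v,k)\in\PP_1^\tau}\Gamma_{v,k}$. Put
\[
\widetilde\Gamma_{v,k}=\lambda_{v,k}^{-1}\,\Gamma_{v,k},
\qquad
\delta=\min_{(v,k)\in\PP_1}\frac{\dist(\lambda_{v,k},\partial\Gamma_{v,k})}{\lambda_{v,k}},
\]
and let $\Gamma_v$ be the connected component of $\bigcap_{k:(v,k)\in\PP_1}\widetilde\Gamma_{v,k}$ that contains $1$. All the sets $\widetilde\Gamma_{v,k}$ and $\Gamma_v$ are open and contain the disk $\D(1,\delta)$ with center $1$ and radius $\delta$. We use nothing else about $\delta$, so we may assume it is finite; the case $\delta=\infty$ follows by taking a limit.

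Let $\E^\tau$ denote expectation under $\mu^\tau$. Dividing $Z^\tau\big((\lambda_{v,k}z_{v,k})_{v,k}\big)$ by $Z^\tau(\blam)$ shows that stability of $Z^\tau$ means
\begin{equation}\label{eq:stable}
\E^\tau\Big[\prod_{v\in V^\tau}z_{v,\sigma_v}\Big]\neq0
\qquad\text{whenever }z_{v,k}\in\widetilde\Gamma_{v,k}\text{ for all }(v,k)\in\PP_1^\tau .
\end{equation}

\subsection{Complex Analysis}

Write $\D=\D(0,1)$. We rely on four standard facts; see, e.g., \cite{Rud87}.
\begin{itemize}
\item \emph{Cauchy's estimate.} If $f$ is holomorphic on $\D$ and $|f|\le M$, then $|f'(0)|\le M$.
\item \emph{Open mapping.} A nonconstant holomorphic function on $\D$ has an open image.
\item \emph{Winding numbers.} For a piecewise smooth closed curve $\gamma$, the integer $\frac1{2\pi i}\int_\gamma\frac{d\zeta}{\zeta-z}$ is a locally constant function of $z\notin\gamma$, and it is $0$ for large $|z|$.
\item \emph{Hurwitz' Theorem.} On a connected open subset of $\C^n$, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero. (This reduces to $n=1$ by restricting to complex lines.)
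\end{itemize}

\section{Deriving Spectral Independence from Stability}\label{sec:proof}

The two statements below are Lemma 3.1 and Theorem 3.2 of \cite{CLV24}.

\begin{lemma}\label{lem:pin}
Suppose that every $\Gamma_{v,k}$ is unbounded and has $0$ in its closure. If $Z$ is stable, then so is $Z^\tau$ for every pinning $\tau$.
\end{lemma}

\begin{theorem}\label{thm:main}
Suppose that $Z^\tau$ is stable for every pinning $\tau$. Then $\mu$ is spectrally independent with constant $2/(b\delta^2)$. Moreover, let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and largest fields on $\PP_1$.
\begin{enumerate}
\item If every $\Gamma_v$ is unbounded and has $0$ in its closure (for instance, if every $\Gamma_{v,k}$ contains $\R_+$), then the constant $8/\delta$ is valid.
\item If there is $\lambda^*>0$ with $\lambda_{v,k}\in(0,\lambda^*)\subseteq\Gamma_{v,k}$ for all $(v,k)\in\PP_1$, then the constant
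\begin{equation}\label{eq:eta}
\frac8\delta\min\Big\{\frac{1-b}{b},\ \frac{\kappa}{b}+1\Big\}
\end{equation}
is valid with $\kappa=\lambda_{\max}/(\lambda^*-\lambda_{\max})$.
\item If there is $\lambda^*>0$ with $\lambda_{v,k}\in(\lambda^*,\infty)\subseteq\Gamma_{v,k}$ for all $(v,k)\in\PP_1$, then \eqref{eq:eta} is valid with $\kappa=\lambda^*/(\lambda_{\min}-\lambda^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Theorem~\ref{thm:main} with $\Gamma_{v,k}=\Gamma$ and $\lambda_{v,k}=\lambda$. In the first case, Lemma~\ref{lem:pin} supplies stability under pinnings.
\end{proof}

\subsection{Stability under Pinnings}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
Let $\tau$ be a pinning on $\Lambda$. For each $(v,k)\in\PP_1$ with $v\in\Lambda$, let $z_{v,k}$ run through a sequence in $\Gamma_{v,k}\setminus\{0\}$ that tends to $\infty$ if $k=\tau_v$ and to $0$ otherwise. Then $Z(\bz)/\prod_{v\in\Lambda}z_{v,\tau_v}$ is a sequence of polynomials in the remaining variables, with no zeros in the product of their regions. The term of a configuration $\sigma$ carries the factor $\prod_{v\in\Lambda}z_{v,\sigma_v}/z_{v,\tau_v}$, which equals $1$ if $\sigma_\Lambda=\tau$ and tends to $0$ otherwise. So the polynomials converge to $Z^\tau$ coefficientwise, hence locally uniformly. Since $Z^\tau(\blam)>0$, Hurwitz' Theorem shows that $Z^\tau$ is stable.
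\end{proof}

\subsection{Bounding the Influence Matrix}

No eigenvalue of a matrix exceeds its largest absolute row sum. We therefore fix a pinning $\tau$ and a row $(u,j)\in\PP^\tau$, and set
\[
R=\sum_{(v,k)\in\PP^\tau}\big|\Psi^\tau(u,j;v,k)\big|,
\qquad
p=\mu^\tau(\sigma_u=j),
\qquad
K=\Big\{\frac1{1-y}:\ y\in\Gamma_u\setminus\{1\}\Big\}.
\]
The first of our two lemmas bounds $R$ by a derivative, and the second bounds the derivative.

\begin{lemma}\label{lem:row}
If $Z^\tau$ is stable, then there is a holomorphic function $h:\D\to\C\setminus K$, real on $(-1,1)$, such that $h(0)\in\{p,1-p\}$ and $R\le 2|h'(0)|/(\delta p)$.
\end{lemma}

\begin{lemma}\label{lem:real}
Let $L\subseteq\C$ be connected and unbounded, and let $h:\D\to\C\setminus L$ be holomorphic and real on $(-1,1)$. Then $|h'(0)|\le4|h(0)-c|$ for every real $c\in\overline L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
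If $p=1$ then $R=0$. So assume $p<1$; then $u$ has two feasible spins, and $b\le1/2$. Take $h$ from Lemma~\ref{lem:row} and put $m=h(0)$.

Since $\D(1,\delta)\subseteq\Gamma_u$, the set $K$ contains every $z$ with $|z|>1/\delta$. Hence $|h|\le1/\delta$, and Cauchy's estimate gives $R\le2/(p\delta^2)\le2/(b\delta^2)$.

The set $K$ is unbounded, and it is connected because $\Gamma_u\setminus\{1\}$ is. By Lemma~\ref{lem:real},
\begin{equation}\label{eq:key}
R\le\frac8\delta\cdot\frac{|m-c|}{p}\qquad\text{for every real }c\in\overline K .
\end{equation}
The region $\Gamma_u$ contains the interval $(0,\lambda^*/\lambda_{\max})$ in Item 2, and the interval $(\lambda^*/\lambda_{\min},\infty)$ in Item 3. Thus each item provides two limits of points $y\in\Gamma_u$, and with them two real points $c=\lim 1/(1-y)$ of $\overline K$:
\[
\begin{array}{c|c|c|c}
\text{Item} & \text{limits of }y & \text{values of }c & \text{distances }|m-c|\\ \hline
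1 & 0,\ \ \infty & 1,\ \ 0 & 1-m,\ \ m\\
2 & 0,\ \ \lambda^*/\lambda_{\max} & 1,\ \ -\kappa & 1-m,\ \ m+\kappa\\
3 & \infty,\ \ \lambda^*/\lambda_{\min} & 0,\ \ 1+\kappa & m,\ \ 1-m+\kappa
\end{array}
\]
Recall that $m\in\{p,1-p\}$. In Item 1 one of the distances is $p$, so \eqref{eq:key} gives $R\le8/\delta$. In Items 2 and 3 there are two possibilities. If the first distance is $p$, then $R\le8/\delta$, which is at most \eqref{eq:eta} because $b\le1/2$. Otherwise the distances are $1-p$ and $p+\kappa$, and \eqref{eq:key} together with $p\ge b$ gives \eqref{eq:eta}.
\end{proof}

\subsection{A Row Sum as a Derivative: Proof of Lemma~\ref{lem:row}}\label{sec:row}

Let $J=\{j\}$ if $j\ne0$, and $J=Q\setminus\{0\}$ if $j=0$. Then $0\notin J$, and the event $A=\{\sigma_u\in J\}$ is $\{\sigma_u=j\}$ or its complement. Put $s_{v,k}=\sgn\Psi^\tau(u,j;v,k)$ for $(v,k)\in\PP_1^\tau$, and $s_{v,0}=0$. Define
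\[
W_t(\sigma)=\prod_{v\in V^\tau\setminus\{u\}}\big(1+\delta t\,s_{v,\sigma_v}\big),
\qquad
h(t)=\frac{\E^\tau[\one_AW_t]}{\E^\tau[W_t]} .
\]

Let $t\in\D$ and $y\in\Gamma_u$. In \eqref{eq:stable}, take $z_{v,k}=1+\delta t\,s_{v,k}$ for $v\ne u$, take $z_{u,k}=y$ for $k\in J$, and take $z_{u,k}=1$ for $k\notin J$. This gives
\[
\E^\tau[W_t]+(y-1)\,\E^\tau[\one_AW_t]\neq0 .
\]
The case $y=1$ shows that $h$ is holomorphic on $\D$, and the case $y\ne1$ shows that $h(t)\ne1/(1-y)$. Clearly $h$ is real for real $t$, and $h(0)=\mu^\tau(A)\in\{p,1-p\}$.

For $v\neq u$, the covariance under $\mu^\tau$ of $\one_{\sigma_u=j}$ and $\one_{\sigma_v=k}$ is $p\,\Psi^\tau(u,j;v,k)$. Since $W_0=1$, the quotient rule gives
\[
|h'(0)|=\delta\,\Big|\Cov\Big(\one_A,\sum_{v\in V^\tau\setminus\{u\}}s_{v,\sigma_v}\Big)\Big|
=\delta p\sum_{(v,k)\in\PP_1^\tau}\big|\Psi^\tau(u,j;v,k)\big| .
\]
Finally, $\sum_k\Psi^\tau(u,j;v,k)=0$ for each $v$. So the entries with $k=0$ contribute no more to $R$ than the others do, and $R\le2|h'(0)|/(\delta p)$. \qed

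\subsection{Using the Real Symmetry: Proof of Lemma~\ref{lem:real}}

We may assume that $h$ is not constant. Its image is then open and so avoids $\overline L$. Replacing $L$ by $\overline L$, which is still connected and unbounded, we have $c\in L$ and $h(0)\neq c$. After applying the real affine map $z\mapsto(z-c)/(h(0)-c)$ to both $h$ and $L$, we have $0\in L$ and $h(0)=1$, and we must show that $|h'(0)|\le4$.

As $h$ has no zeros, it has the holomorphic square root
\[
g(t)=\exp\Big(\frac12\int_0^t\frac{h'(\zeta)}{h(\zeta)}\,d\zeta\Big).
\]
This function is real on $(-1,1)$, so $g(\bar t)=\overline{g(t)}$ on $\D$.

We claim that $\re g>0$ on $\D$. If not, then since $g(0)=1$, there is a point $t$ with $\re g(t)=0$. At this point $g(\bar t)=-g(t)$, and therefore $h(\bar t)=h(t)$. So $h$ maps the segment from $\bar t$ to $t$ to a \emph{closed} curve $\gamma$ that avoids $L$. The winding number of $\gamma$ is constant on the connected set $L$, and it is zero there because $L$ is unbounded. In particular $\gamma$ has winding number zero around $0$, so
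\[
-1=\frac{g(t)}{g(\bar t)}
=\exp\Big(\frac12\int_{\bar t}^{t}\frac{h'(\zeta)}{h(\zeta)}\,d\zeta\Big)
=\exp\Big(\frac12\int_\gamma\frac{d\zeta}{\zeta}\Big)=1 .
\]
This contradiction proves the claim.

Consequently $(g-1)/(g+1)$ is holomorphic and has modulus less than $1$ on $\D$. Its derivative at $0$ is $g'(0)/2=h'(0)/4$, and Cauchy's estimate gives $|h'(0)|\le4$. \qed

\section{Dependence on the Marginal Bound}\label{sec:marginal}

Chen, Liu, and Vigoda left open whether $b$ has to appear in their bound for general regions. It does, but only through its logarithm.

\begin{proposition}
If $Z^\tau$ is stable for every pinning $\tau$, then $\mu$ is spectrally independent with constant $\frac4\delta\log\frac{1+\delta}{b\delta}$.
\end{proposition}

\begin{proof}
In the notation of Section~\ref{sec:row}, let $H(t)=\E^\tau[\one_{\sigma_u=j}W_t]/\E^\tau[W_t]$. This is $h$ or $1-h$, so $|H|\le M:=1+1/\delta$. By \eqref{eq:stable} for the pinning that extends $\tau$ by $\sigma_u=j$, the function $H$ has no zeros in $\D$. Let $G=\log(M/H)$ be the branch with $G(0)=\log(M/p)>0$. Then $\re G\ge0$, so $(G-G(0))/(G+G(0))$ has modulus at most $1$. Cauchy's estimate gives $|h'(0)|/p=|G'(0)|\le2\log(M/p)$, and Lemma~\ref{lem:row} finishes the proof.
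\end{proof}

\begin{example}
Take $q=2$, $|V|=n\ge2$, $\lambda=1$, and $\Gamma=\D(1,1)$, so that $\delta=1$. Let
\[
Z(\bz)=1+3^{-n}\prod_{v\in V}(1+z_v).
\]
On $\Gamma$ we have $0<|1+z_v|<3$. Each $Z^\tau$ is $3^{-n}\prod_{v\in V^\tau}(1+z_v)$, plus $1$ if $\tau$ uses only the spin $0$, so each is $\Gamma$-stable. Every configuration has probability at least $3^{-n}/2$, hence $b\ge3^{-n}/2$. For $u\ne v$,
\[
\theta:=\mu(\sigma_v=1\mid\sigma_u=1)-\mu(\sigma_v=1\mid\sigma_u=0)\ge\tfrac12-\tfrac14 .
\]
The vector with entries $k-\mu(\sigma_v=1)$, indexed by the pairs $(v,k)$, is an eigenvector of the unpinned influence matrix with eigenvalue $(n-1)\theta$. Any valid constant $\eta$ is therefore at least $(n-1)/4=\Omega(\log(1/b))$.
\end{example}

\section{Future Directions}

We have not tried to improve the constant in the bound $8/\delta$. Lemma~\ref{lem:real} is tight, as $h(t)=(1+t)^2/(1-t)^2$ shows, but passing from eigenvalues to row sums may lose something. It would be interesting to determine the best constant.

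\end{document}
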